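\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prp}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\newcommand{\TV}{\mathrm{TV}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Self-similar cooling with hard potentials]{The Ernst--Brito conjecture and an exact solution for the 1D dissipative Boltzmann equation with hard potentials and random restitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

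\begin{document}

\begin{abstract}
We consider the dissipative Boltzmann equation on the line with collision rate $|x-y|^\gamma$ and a random restitution coefficient. For every $\gamma\in(0,1]$ and an explicit class of restitution laws, which always contains the uniform law, we prove the Ernst--Brito conjecture. The self-similar profile is unique, has tails $\exp(-(1+o(1))|x|^\gamma)$, and attracts in total variation every non-degenerate solution with a finite first moment. We also identify the exact rate of relaxation, which is $1/t$. No smallness or symmetry is assumed; the proof rests on a comparison principle in the convex order. For hard rods ($\gamma=1$) with the uniform law we solve the nonlinear equation in closed form for all initial data, and we extend uniqueness and global attraction to an open set of laws. Constant restitution coefficients are not covered, and for them we obtain explicit two-sided bounds.
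\end{abstract}

\maketitle

\section{Introduction}

A freely cooling granular gas is expected to forget its initial state. Once velocities are rescaled, their distribution should approach a single profile, the \emph{homogeneous cooling state}, whose tails are heavier than Gaussian. This prediction is known as the Ernst--Brito conjecture \cite{EB}. It is a theorem for Maxwell interactions, where the collision rate is constant. When the rate grows with the relative velocity, the published results on uniqueness and attraction are perturbative. Here we prove the conjecture in one dimension over the whole range of hard potentials, for gases whose restitution coefficient is drawn at random at each collision from a suitable law.

\subsection{One-dimensional Boltzmann for hard potentials}
Fix $\gamma\in(0,1]$ and a probability measure $\beta$ on $[0,1)$. Particles with velocities $x,y$ collide at rate $|x-y|^\gamma$ and leave with velocities
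\[
x'=r_+x+r_-y,\qquad y'=r_-x+r_+y,\qquad r_\pm=\frac{1\pm e}2,
\]
where the restitution coefficient $e$ has law $\beta$. The velocity distribution solves
\begin{equation}\label{eq:B}
\partial_tf=\Q(f,f):=\Q^+(f,f)-\nu_f\,f,\qquad \nu_f(x):=\int_\R|x-y|^\gamma f(\dd y),
\end{equation}
with the symmetric gain operator
\[
\int_\R\phi\,\dd\Q^+(f,h)=\int_{\R^2}\int_{[0,1)}|x-y|^\gamma\,\frac{\phi(x')+\phi(y')}2\,\beta(\dd e)f(\dd x)h(\dd y).
\]
Put $\Delta\phi(x,y)=\int[\phi(x')+\phi(y')-\phi(x)-\phi(y)]\,\beta(\dd e)$. The weak form of \eqref{eq:B} is
\begin{equation}\label{eq:weak}
\int_\R\phi\,\dd f(t)=\int_\R\phi\,\dd f(0)+\frac12\int_0^t\int_{\R^2}|x-y|^\gamma\Delta\phi(x,y)\,f(s,\dd x)f(s,\dd y)\,\dd s .
\end{equation}
The choice $\beta=\delta_0$ gives sticky particles, and $\gamma=1$ gives hard rods. Random restitution coefficients have been used for granular gases in \cite{BTF,CCT}; see also \cite{BBLR}. Our main example is the \emph{uniform law} $\beta(\dd e)=\dd e$, under which each outgoing velocity is uniformly distributed between the incoming ones. With a constant rate this is the mixing rule of \cite{JKK}. It is also the rule obeyed, in a collision of elastic hard spheres in $\R^3$, by the components along the relative velocity.

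Mass and momentum are conserved. We therefore work in the set $\PP$ of probability measures on $\R$ with finite first moment and zero mean, with the Wasserstein distance $W_1$. Let $D_\lambda f$ be the image of $f$ under $x\mapsto\lambda x$. Velocities decay like $t^{-1/\gamma}$, and the \emph{rescaled solution} is
\[
g(t):=D_{t^{1/\gamma}}f(t).
\]

\begin{defi}\label{def:sol}
A solution of \eqref{eq:B} is a continuous map $f:[0,\infty)\to\PP$ satisfying \eqref{eq:weak} for the test functions $\phi(x)=(x-z)_+$, $z\in\R$. A self-similar profile is a measure $G\in\PP\setminus\{\delta_0\}$ such that $t\mapsto G_{1+t}$ is a solution, where $G_t:=D_{t^{-1/\gamma}}G$.
\end{defi}

This covers all the usual weak solutions with bounded energy. It also covers every $G\in\PP\setminus\{\delta_0\}$ with a finite moment of order $1+\gamma$ that solves
\begin{equation}\label{eq:steady}
\partial_x(xG)=\gamma\,\Q(G,G)
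\end{equation}
in distributions; see Remark~\ref{rem:weak}.

For $\gamma=0$, existence, uniqueness and attraction of profiles were proved by Fourier methods in \cite{BC,BCT}; see the survey \cite{CT}. Alonso, Bagland, Ca\~nizo, Lods and Throm \cite{Max} obtained relaxation in Sobolev spaces and an $L^1$ spectral gap for the one-dimensional sticky model. For $\gamma>0$ and constant restitution, the cooling rate and the existence of a profile are due to Alonso, Bagland, Cheng and Lods \cite{ABCL}. Building on \cite{Max}, the paper \cite{Uni} proves that the sticky profile is unique when $\gamma$ is small, and leaves attraction open. For hard spheres in higher dimension, Mischler and Mouhot \cite{MM} proved uniqueness and attraction for nearly elastic collisions.

\subsection{Notations}
We write $M_k(f)=\int|x|^kf(\dd x)$ and $\|\mu\|_{\TV}=|\mu|(\R)$, and we identify an absolutely continuous measure with its density. The \emph{potential} of $f\in\PP$ and its decaying part are
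\[
U_f(z):=\int_\R(x-z)_+f(\dd x),\qquad V_f(z):=U_f(z)-z_-,
\]
where $z_-=\max(-z,0)$. Thus $U_f''=f$ and $U_f(z)+z=\int(z-x)_+f(\dd x)$. The function $V_f$ is nonnegative and decreases to $0$ as $z$ moves away from the origin. Moreover
\begin{equation}\label{eq:V}
\int_\R V_f\,\dd z=\tfrac12M_2(f),\qquad V_f(z)\le\frac{M_{k+1}(f)}{|z|^k},\qquad V_{D_\lambda f}(z)=\lambda V_f(z/\lambda).
\end{equation}
The map $f\mapsto U_f$ is a bijection from $\PP$ onto the convex functions $U$ with $U(z)-z_-\to0$ as $|z|\to\infty$. Convergence in $\PP$ is equivalent to pointwise convergence of potentials, and also to their uniform convergence. Indeed $\|U_f-U_h\|_\infty\le W_1(f,h)$, while pointwise convergence of potentials gives weak convergence together with convergence of $M_1(f)=2U_f(0)$.

We write $f\preceq h$ when $U_f\le U_h$. This is the \emph{convex order}: it holds if and only if $\int\phi\,\dd f\le\int\phi\,\dd h$ for all convex $\phi$ \cite[Theorem 3.A.1]{SS}. By \eqref{eq:V}, $D_\lambda f$ is nondecreasing in $\lambda$ for this order.

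Finally, the law $\beta$ enters through the concave function
\[
\psi(r):=\int_{[0,1)}\min\{r,\,1-r,\,r_-\}\,\beta(\dd e),\qquad r\in[0,1].
\]
It satisfies $\psi(r)=\psi(1-r)$, $\psi(0)=0$, $\psi'(0+)=1$, and $-\psi''=\int(\delta_{r_+}+\delta_{r_-})\,\beta(\dd e)$ on $(0,1)$. For the uniform law, $\psi(r)=r(1-r)$.

\subsection{Main results}
A first group of results is derived from a comparison principle and holds for all $\gamma\in(0,1]$. A second group is specific to hard rods.

\subsubsection{Convergence to self-similarity for hard potentials}

\begin{defi}
The law $\beta$ is admissible (for the exponent $\gamma$) if $r\mapsto r^{-\gamma}\psi(r)$ is concave on $(0,1)$.
\end{defi}

Every law whose density satisfies $\gamma\sup\beta\le\inf\beta$ is admissible. In particular, \emph{the uniform law is admissible for every $\gamma\in(0,1]$}. It is the only admissible law for $\gamma=1$, whereas for small $\gamma$ some admissible laws put most of their mass on sticky collisions (Lemma~\ref{lem:adm}). Admissibility is exactly the condition under which the flow is monotone.

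\begin{theo}[\textit{\textbf{Comparison principle}}]\label{th:comp}
Let $\beta$ be admissible. Each $f_0\in\PP$ is the initial datum of a unique solution $S_tf_0$, and for all $f_0,\tilde f_0\in\PP$ and $t\ge0$,
\begin{equation}\label{eq:contr}
\sup_\R\big(U_{S_tf_0}-U_{S_t\tilde f_0}\big)\le\sup_\R\big(U_{f_0}-U_{\tilde f_0}\big).
\end{equation}
In particular $S_t$ is continuous on $\PP$ and preserves the convex order. Conversely, if solutions with compactly supported data preserve the convex order, then $\beta$ is admissible.
\end{theo}

Our main result is the following.

\begin{theo}[\textit{\textbf{Ernst--Brito conjecture}}]\label{th:EB}
Let $\gamma\in(0,1]$ and let $\beta$ be admissible. There is exactly one self-similar profile $G$. It is an even probability density, and
\begin{equation}\label{eq:tail}
\lim_{z\to\infty}z^{-\gamma}\log\int_z^\infty G(x)\,\dd x=-1 .
\end{equation}
For every $f_0\in\PP\setminus\{\delta_0\}$, the rescaled solution satisfies $g(s)\preceq g(t)\preceq G$ for $0<s<t$, and
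\[
\lim_{t\to\infty}\|g(t)-G\|_{\TV}=0 .
\]
\end{theo}

The datum may be atomic, asymmetric and of infinite energy. The monotonicity plays the role of an $H$-theorem: $\int\phi\,\dd g(t)$ is nondecreasing for every convex $\phi$. We also determine the speed of convergence.

\begin{theo}[\textit{\textbf{Exact rate of relaxation}}]\label{th:rate}
In the setting of Theorem~\ref{th:EB}, let $k\ge2$. There are $c,C,t_0>0$, depending on $f_0,\gamma,\beta,k$, such that for $t\ge t_0$
\begin{equation}\label{eq:rate}
\frac ct\,\mathbf 1_{\{|z|\le1\}}\le U_G(z)-U_{g(t)}(z)\le\frac Ct\,(1+|z|)^{-k},\qquad z\in\R,
\end{equation}
and
\[
\frac ct\le M_2(G)-t^{2/\gamma}M_2(f(t))\le\frac Ct,\qquad\|g(t)-G\|_{\TV}\ge\frac ct .
\]
If $\beta$ has a density of bounded variation, then also $\|g(t)-G\|_{\TV}\le C/t$.
\end{theo}

In the self-similar time $\log t$, this is exponential relaxation with sharp exponent $1$.

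\subsubsection{Hard rods}
For $\gamma=1$ and the uniform law, the collision frequency satisfies a closed ordinary differential equation at each velocity.

\begin{theo}[\textit{\textbf{Exact solution}}]\label{th:exact}
Let $\gamma=1$ and let $\beta$ be uniform. For $f_0\in\PP$ put $\nu_0(z)=\int|z-y|f_0(\dd y)$. The solution of \eqref{eq:B} is
\begin{equation}\label{eq:exact}
f(t)=\frac12\,\partial_z^2\left[z\,\frac{\nu_0(z)+z\tanh(tz/2)}{z+\nu_0(z)\tanh(tz/2)}\right],
\end{equation}
and the self-similar profile is
\[
G(x)=\frac{(x/2)\coth(x/2)-1}{2\sinh^2(x/2)},\qquad M_2(G)=\frac{2\pi^2}3 .
\]
\end{theo}

The classical solvable nonlinear Boltzmann models have a constant rate or a rate linear in the energy \cite{Ernst}. We know of no earlier closed formula for the general solution of such an equation with continuous velocities and the physical rate $|x-y|$.

For hard rods, uniqueness and attraction persist when the comparison principle is lost. Define
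\begin{equation}\label{eq:c12}
c_1:=\inf_{0<r<1}\frac{\psi(r)}{r(1-r)}>0,\qquad c_2:=\sup_{0<r<1}\frac{\psi(r)}{r(1-r)}\le2,
\end{equation}
\begin{equation}\label{eq:Lambda}
\Lambda:=1-\sup_{\tau>0}\int_{[0,1)}\sum_\pm r_\pm\Big(\cos(\tau\log r_\pm)+\frac2\tau\sin(\tau\log r_\pm)\Big)\beta(\dd e).
\end{equation}

\begin{theo}[\textit{\textbf{An open set of restitution laws}}]\label{th:open}
Let $\gamma=1$ and assume that $\kappa:=2\Lambda/c_2-3/2>0$. Then there is exactly one self-similar profile $G$. Every solution with $f(0)\ne\delta_0$ satisfies $g(t)\to G$ in $\PP$ and $\|U_{g(t)}-U_G\|_{L^2}=O(t^{-\kappa})$.

The assumption holds whenever $\|\beta-\dd e\|_{\TV}\le1/13$. It also holds for the densities $1+\frac\alpha2(1-3e^2)$ with $-\frac56\le\alpha\le1$.
\end{theo}

We do not settle the conjecture for a constant restitution coefficient, and in particular not for the sticky model of \cite{Max,Uni}. Dirac laws are never admissible, so by Theorem~\ref{th:comp} the comparison principle fails for them. For such laws we show that every solution is trapped between two solutions of the uniform model (Corollary~\ref{cor:trap}).

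Several ideas are borrowed. Combining order preservation with scaling goes back to B\'enilan and Crandall \cite{BeC}, and $G_t$ is an analogue of the maximal solution of the porous medium equation \cite{Vaz}. Primitives of the distribution have been used for linear tracer equations \cite{PTV} and for stability estimates in coagulation \cite{FL}. Comparison and barriers appear in Fourier variables, for $\gamma=0$, in \cite{Max}. The new ingredient is identity \eqref{eq:diff} below, which shows that for admissible laws the difference of two potentials evolves under the generator of a Markov jump process.

\subsection{Organisation of the paper}
Section~\ref{sec:comp} derives the equation for the potential and proves Theorem~\ref{th:comp}. Section~\ref{sec:profile} constructs the profile and proves Theorem~\ref{th:EB}. The barrier argument for Theorem~\ref{th:rate} occupies Section~\ref{sec:rate}. Section~\ref{sec:rods} treats hard rods and the bounds for general laws. Appendix~\ref{app} collects facts about admissible laws.

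\section{Comparison in the convex order -- Proof of Theorem~\ref{th:comp}}\label{sec:comp}

\subsection{The equation for the potential}
In this subsection $\beta$ is arbitrary. Let $\phi(x)=(x-z)_+$. Then $\Delta\phi(x,y)=0$ unless $z$ lies strictly between $x$ and $y$. If $A=x-z>0$ and $B=z-y>0$, put $\ell=r_-(A+B)\le(A+B)/2$. Since $x'=x-\ell$ and $y'=y+\ell$,
\[
\phi(x)+\phi(y)-\phi(x')-\phi(y')=A-(A-\ell)_+-(\ell-B)_+=\min\{A,B,\ell\}.
\]
Hence Definition~\ref{def:sol} is the time-integrated form of
\begin{equation}\label{eq:U}
\partial_tU_{f}=-\NN[f],\qquad\NN[f](z):=\iint_{y<z<x}n(x-z,z-y)\,f(\dd x)f(\dd y),
\end{equation}
where
\[
n(A,B)=n(B,A):=(A+B)^{1+\gamma}\,\psi\Big(\frac B{A+B}\Big).
\]
We have $0\le n\le(A+B)^\gamma\min(A,B)\le A^\gamma B+AB^\gamma$. Therefore $\NN[f]$ is continuous, and
\begin{equation}\label{eq:Nbound}
0\le\NN[f](z)\le2\,(M_1(f)+|z|)^{1+\gamma}.
\end{equation}
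Also $\NN[D_\lambda f](z)=\lambda^{1+\gamma}\NN[f](z/\lambda)$. So if $f$ is a solution, then
\begin{equation}\label{eq:scaling}
t\mapsto D_\lambda f(\lambda^\gamma t)\quad\text{is a solution for every }\lambda>0 .
\end{equation}

With $r=1/(1+A)$, we have for almost every $A>0$
\begin{equation}\label{eq:q}
\partial_An(A,1)=q(r):=r^{1-\gamma}\Big((1+\gamma)\frac{\psi(r)}r-\psi'(r)\Big).
\end{equation}
The functions $\psi(r)/r$ and $\psi'$ are monotone and bounded. Thus $q$ has bounded variation, and $q(1-)=1$. There is therefore a finite signed measure $\m$ on $(0,\infty]$, of total mass $1$, with $\m((A,\infty])=\partial_An(A,1)$ almost everywhere. Integrating in $A$ and using homogeneity,
\begin{equation}\label{eq:rep}
n(A,B)=B^\gamma\int_{(0,\infty]}\min(A,\sigma B)\,\m(\dd\sigma).
\end{equation}
Since $\min((x-z)_+,a)=(x-z)_+-(x-z-a)_+$, this gives
\begin{equation}\label{eq:Nrep}
\NN[f](z)=\int_{y<z}(z-y)^\gamma\int\big[U_f(z)-U_f(z+\sigma(z-y))\big]\,\m(\dd\sigma)f(\dd y).
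\end{equation}
For $h\in\PP$ and $w\in C_0(\R)$, with the convention $w(\pm\infty)=0$, define
\[
\K_hw(z):=\int_{y\ne z}|z-y|^\gamma\int\big[w(z+\sigma(z-y))-w(z)\big]\,\m(\dd\sigma)h(\dd y).
\]

\begin{lem}\label{lem:diff}
For $f,\tilde f\in\PP$ and $h=(f+\tilde f)/2$,
\begin{equation}\label{eq:diff}
\NN[f]-\NN[\tilde f]=-\K_h\big(U_f-U_{\tilde f}\big).
\end{equation}
Moreover, the following are equivalent: $\beta$ is admissible; $n(\cdot,1)$ is concave; $\m\ge0$.
\end{lem}

\begin{proof}
Put $\mu=f-\tilde f$ and $w=U_f-U_{\tilde f}$. Then $f\otimes f-\tilde f\otimes\tilde f=\mu\otimes h+h\otimes\mu$. As in \eqref{eq:Nrep}, the term $\mu\otimes h$ gives the part $y<z$ of $-\K_hw(z)$. Since $\mu$ has zero mass and momentum, we also have $w(z)=\int(z-y)_+\mu(\dd y)$. For $A=x-z>0$, the symmetry of $n$ and \eqref{eq:rep} therefore yield
\[
\int_{y<z}n(A,z-y)\,\mu(\dd y)=A^\gamma\int\big[w(z)-w(z-\sigma A)\big]\,\m(\dd\sigma).
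\]
Integration against $h(\dd x)$ gives the remaining part of $-\K_hw(z)$.

Next, $n(A,1)=s\chi(1/s)$ with $s=1+A$ and $\chi(r)=r^{-\gamma}\psi(r)$. The transformation $\chi\mapsto s\chi(1/s)$ is an involution that preserves concavity, which proves the first equivalence. The second follows from the definition of $\m$, since $\m(\{\infty\})=q(0+)\ge0$ in any case.
\end{proof}

In particular $|\NN[f]-\NN[\tilde f]|\le2\|\m\|_{\TV}\,\nu_h\|U_f-U_{\tilde f}\|_\infty$. Thus $f\mapsto\NN[f](z)$ is continuous on $\PP$, and \eqref{eq:U} holds classically in $t$ for each $z$. For the same reason, limits of solutions, locally uniformly in time, are solutions.

\begin{rem}\label{rem:weak}
For $\phi\in C^2_c(\R)$ we have $\phi(x)=\int\phi''(z)(x-z)_+\dd z$, and hence $\Q(f,f)=-\NN[f]''$. A solution thus satisfies \eqref{eq:weak} for such $\phi$, and then for all bounded Borel $\phi$, because both sides are integrals against finite measures.

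Conversely, suppose that $f(t)\in\PP$ satisfies \eqref{eq:weak} for bounded continuous $\phi$ and that $M_{1+\gamma}(f(t))$ is locally bounded. Then $f$ is continuous in $\PP$. Taking $\phi=\min((x-z)_+,R)$, for which $|\Delta\phi|\le|x-y|$, and letting $R\to\infty$ shows that $f$ is a solution. This applies to $G_{1+t}$ when $G$ solves \eqref{eq:steady} and $M_{1+\gamma}(G)<\infty$.

Some condition at infinity is necessary. For $\gamma=1$ and the uniform law, $F(x)=\frac12(1+x^2)^{-3/2}$ has $\NN[F]=1/4$, so $\Q(F,F)=0$. This is a stationary state fed from infinite velocities, of the kind described in \cite{BM}. It is excluded by Definition~\ref{def:sol}.
\end{rem}

The moment estimate in the next lemma follows the argument of \cite{ABCL}.

\begin{lem}\label{lem:exist}
Compactly supported measures are dense in $\PP$. For every $f_0\in\PP$ there is a solution with datum $f_0$ such that
\begin{equation}\label{eq:mom}
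M_k(f(t))\le C_k\,t^{-k/\gamma},\qquad t>0,\quad k\ge2,
\end{equation}
with $C_k$ independent of $f_0$.
\end{lem}

\begin{proof}
Let first $f_0$ be supported in a compact interval $I$. On measures on $I$, the operator $\Q$ is a bounded quadratic map that conserves mass and momentum, and $\Q(f,f)+|I|^\gamma f\ge0$ for probability measures $f$. So \eqref{eq:B}, viewed as an ordinary differential equation, has a global solution in $\PP$ supported in $I$.

We have $x'=ex+(1-e)\frac{x+y}2$, and similarly for $y'$. Convexity and Clarkson's inequality give, for $k\ge2$,
\[
|x|^k+|y|^k-|x'|^k-|y'|^k\ge(1-e)\Big(|x|^k+|y|^k-2\Big|\frac{x+y}2\Big|^k\Big)\ge(1-e)2^{1-k}|x-y|^k .
\]
By Jensen's inequality, $\iint|x-y|^{k+\gamma}\,\dd f\,\dd f\ge M_{k+\gamma}\ge M_k^{1+\gamma/k}$. Hence $M_k'\le-cM_k^{1+\gamma/k}$ with $c=c(k,\beta)>0$, and \eqref{eq:mom} follows.

For general $f_0$ and $\eta>0$, the function $\max(U_{f_0}-\eta,z_-)$ is the potential of a compactly supported $f_0^\eta\preceq f_0$, and $f_0^\eta\to f_0$ as $\eta\to0$. The corresponding solutions satisfy $0\le V_{f^\eta(t)}\le V_{f_0}$, because $\NN\ge0$. Their potentials are $1$-Lipschitz in $z$ and, by \eqref{eq:Nbound}, locally Lipschitz in $t$, uniformly in $\eta$. By the Arzel\`a--Ascoli theorem and the decay of $V_{f_0}$, a subsequence converges uniformly on $[0,T]\times\R$ for every $T$. The limit is a solution, and \eqref{eq:mom} persists by lower semicontinuity.
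\end{proof}

\subsection{The maximum principle}

\begin{lem}\label{lem:max}
Let $\beta$ be admissible and $c\ge0$. Let $w\in C([t_0,t_1];C_0(\R))$ be differentiable in $t$ for each $z$, with $\partial_tw\le c\,\K_{h(t)}w$ for some $h(t)\in\PP$. Then $\sup w(t_1,\cdot)\le\sup w(t_0,\cdot)$.
\end{lem}

\begin{proof}
Suppose not, and note that $\sup w(t_0,\cdot)\ge0$. For small $\varepsilon>0$, the function $w-\varepsilon(t-t_0)$ attains a positive maximum at a point $(t_*,z_*)$ with $t_*>t_0$. There $\partial_tw\ge\varepsilon$. On the other hand, $z_*$ maximises $w(t_*,\cdot)$ on $[-\infty,\infty]$ and $\m\ge0$, so $\K_{h(t_*)}w\le0$ at that point. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comp}]
By \eqref{eq:U} and \eqref{eq:diff}, the difference $w$ of the potentials of two solutions satisfies $\partial_tw=\K_hw$. Lemma~\ref{lem:max} gives \eqref{eq:contr} and uniqueness, and Lemma~\ref{lem:exist} gives existence.

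For the converse, take $0<a\le A$ and $z=(1-A)/2$, and let
\[
f_0=\tfrac12\delta_{z-1}+\tfrac12\delta_{z+A},\qquad\tilde f_0=\tfrac12\delta_{z-1}+\tfrac14\delta_{z+A-a}+\tfrac14\delta_{z+A+a}.
\]
Then $f_0\preceq\tilde f_0$, and the two potentials agree at $z$. If the order persists, \eqref{eq:U} forces $\NN[\tilde f_0](z)\le\NN[f_0](z)$, that is,
\[
n(A-a,1)+n(A+a,1)\le2n(A,1).
\]
So $n(\cdot,1)$ is concave and $\beta$ is admissible.
\end{proof}

\section{The self-similar profile -- Proof of Theorem~\ref{th:EB}}\label{sec:profile}

In Sections~\ref{sec:profile} and~\ref{sec:rate} the law $\beta$ is admissible, so $\m$ is a probability measure.

\subsection{Uniqueness and monotone convergence}

\begin{prp}\label{prp:G}
There is a unique profile $G$. It is even, all its moments are finite, and
\begin{equation}\label{eq:giant}
S_tf_0\preceq G_t\qquad\text{for all }f_0\in\PP,\ t>0 .
\end{equation}
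If $f_0\ne\delta_0$, then $g(t)$ is nondecreasing in the convex order and converges to $G$ in $\PP$.
\end{prp}

\begin{proof}
Let $f_0\ne\delta_0$. By \eqref{eq:scaling} and uniqueness, $S_tD_\lambda=D_\lambda S_{\lambda^\gamma t}$. Therefore
\[
g(t)=S_1D_{t^{1/\gamma}}f_0 ,
\]
which is nondecreasing in $t$ by Theorem~\ref{th:comp}. By \eqref{eq:mom}, $M_k(g(t))\le C_k$. Hence $g(t)$ converges in $\PP$ to some $G$ with all moments finite. We have $G\ne\delta_0$, since $G\succeq g(t)\neq\delta_0$ for small $t$. Letting $t\to\infty$ in
\[
S_sg(t)=D_{(1+s)^{-1/\gamma}}\,g((1+s)t)
\]
gives $S_sG=G_{1+s}$. So $G$ is a profile.

Now let $G$ be any profile. By scaling, $S_tG_s=G_{t+s}$ for $s>0$. Since $V_G(0)>0$,
\begin{equation}\label{eq:blow}
V_{G_s}(z)=s^{-1/\gamma}V_G(s^{1/\gamma}z)\longrightarrow\infty\quad\text{as }s\to0,\ \text{locally uniformly in }z .
\end{equation}
If $f_0$ has compact support, so does $V_{f_0}$. Hence $f_0\preceq G_s$ for small $s$, and $S_tf_0\preceq G_{t+s}\preceq G_t$. By density, \eqref{eq:giant} holds for all $f_0\in\PP$.

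If $\tilde G$ is another profile, \eqref{eq:giant} with $f_0=\tilde G_s$ and $t=1$ gives $\tilde G_{1+s}\preceq G$. Letting $s\to0$ we get $\tilde G\preceq G$, and exchanging the roles gives $\tilde G=G$. The reflection of a profile is a profile, so $G$ is even.
\end{proof}

\subsection{Tails and regularity}
Write $V=V_G$. Differentiating $V_{G_t}$ at $t=1$ in \eqref{eq:U} shows that $V$ is $C^1$ away from $0$ and that
\begin{equation}\label{eq:prof}
V(z)-zV'(z)=\gamma\NN[G](z)\quad(z\ne0),\qquad V(0)=\gamma\NN[G](0).
\end{equation}
By \eqref{eq:Nrep} we also have
\begin{equation}\label{eq:NV}
\NN[G](z)\le V(z)\int_{y<z}(z-y)^\gamma\,G(\dd y),\qquad z\ge0 .
\end{equation}

\begin{lem}\label{lem:G}
The profile $G$ is absolutely continuous and satisfies \eqref{eq:tail} and $\nu_G\ge2$. The function $\NN[G]$ is strictly positive and decays faster than any power.
\end{lem}

\begin{proof}
\textit{$\bullet$ Lower bounds.} By \eqref{eq:prof} and \eqref{eq:NV}, $-zV'\le\gamma(z^\gamma+M_\gamma(G))V$ for $z>0$. So
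\begin{equation}\label{eq:low}
z\mapsto z^{\gamma M_\gamma(G)}\exp(z^\gamma)\,V(z)\quad\text{is nondecreasing on }(0,\infty).
\end{equation}
As $V(0)>0$, we get $V>0$ everywhere, and $\gamma\NN[G]\ge V>0$. The decay of $\NN[G]$ follows from \eqref{eq:NV} and \eqref{eq:V}.

At $z=0$, \eqref{eq:prof}, \eqref{eq:NV} and evenness give $M_\gamma(G)\ge2/\gamma$. Since $|z-y|^\gamma+|z+y|^\gamma\ge|2y|^\gamma$, we obtain
\[
\nu_G(z)\ge2^{\gamma-1}M_\gamma(G)\ge2^\gamma/\gamma\ge2 .
\]

\textit{$\bullet$ Upper bound on the tail.} Fix $\varepsilon\in(0,\frac14)$ and choose $a>0$ with $\m([2a,\infty])>1-\varepsilon$. The integrand in \eqref{eq:Nrep} is nonnegative. Keeping only $y\le\sqrt z$ and $\sigma\ge2a$, we find for large $z$
\[
\NN[G](z)\ge(1-\varepsilon)z^\gamma\big[V(z)-V((1+a)z)\big].
\]
Hence $LV\le0$ for large $z$, where
\[
Lu(z):=zu'(z)+\gamma z^\gamma\big[(1-2\varepsilon)u(z)-u((1+a)z)\big].
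\]
Let $u_1(z)=\exp(-(1-3\varepsilon)z^\gamma)$ and $u_2(z)=z^{-k}$, with $k$ so large that $(1+a)^{-k}\le\frac14$. There is $z_0>0$ such that $LV\le0$, $Lu_1>0$ and $Lu_2>0$ on $[z_0,\infty)$. Choose $M$ with $V(z_0)\le Mu_1(z_0)$, and put $u=Mu_1+\eta u_2$ with $\eta>0$.

By \eqref{eq:V}, $V/u\to0$ at infinity. Suppose that $\lambda:=\max_{[z_0,\infty)}V/u>1$. Then $V-\lambda u\le0$ on $[z_0,\infty)$, with equality at an interior point. At that point $L(V-\lambda u)\ge0$, which contradicts $LV\le0<Lu$. So $V\le u$, and letting $\eta\to0$ gives $V\le Mu_1$ on $[z_0,\infty)$.

Together with \eqref{eq:low}, this shows that $z^{-\gamma}\log V(z)\to-1$. Then \eqref{eq:tail} follows from
\[
z^{-1}\big(V(z)-V(2z)\big)\le G([z,\infty))\le V(z-1),\qquad z\ge1 .
\]

\textit{$\bullet$ Absolute continuity} (compare \cite{ABCL}). Differentiating \eqref{eq:prof} twice gives \eqref{eq:steady}. So $xG$ is a function of bounded variation, and $G$ has a density on $\R\setminus\{0\}$. This density is integrable, so the one-sided limits of $xG$ at $0$ vanish. Hence $\Q(G,G)$ has no atom at $0$.

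The measure $\Q^+(G,G)$ is absolutely continuous, because $r_\pm>0$ and the rate vanishes at $(x,y)=(0,0)$. It follows that $\nu_G(0)\,G(\{0\})=0$, so $G(\{0\})=0$.
\end{proof}

\subsection{Convergence in total variation}
Let $f_0\ne\delta_0$, and set
\[
\mu(t):=g(t)-G,\qquad Y(t):=\|\mu(t)\|_{\TV}=\|f(t)-G_t\|_{\TV}.
\]
Let $\Pi_t$ be a $W_1$-optimal coupling of $g(t)$ and $G$ that leaves their common mass in place. It gives mass at most $Y(t)$ to $\{x\ne\tilde x\}$. By H\"older's inequality and Proposition~\ref{prp:G},
\begin{equation}\label{eq:rho}
\rho(t):=\int|x-\tilde x|^\gamma\,\dd\Pi_t\le Y(t)^{1-\gamma}\,W_1(g(t),G)^\gamma\longrightarrow0 .
\end{equation}
Since $\|\nu_\mu\|_\infty\le\rho$, Lemma~\ref{lem:G} gives $\nu_{g(t)}\ge7/4$ for large $t$.

\begin{lem}\label{lem:TV}
The function $Y$ is locally Lipschitz on $(0,\infty)$, and almost everywhere
\begin{equation}\label{eq:Y}
tY'\le-\int_\R\nu_g\,\dd|\mu|+\|\Q^+(g+G,\mu)\|_{\TV}+\rho .
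\end{equation}
Moreover, the gain operator of any law with a density of bounded variation satisfies
\begin{equation}\label{eq:BV}
\|\Q^+(g+G,\mu)\|_{\TV}\le C\rho .
\end{equation}
\end{lem}

\begin{proof}
By Remark~\ref{rem:weak} and \eqref{eq:mom}, $f$ is locally Lipschitz on $(0,\infty)$ for the total variation norm with weight $1+|x|$. So $\Q(f,f)$ is continuous and $f$ is $C^1$ in total variation. The same holds for $G_t$. The difference $\bar\mu=f-G_t$ satisfies
\[
\partial_t\bar\mu=-\nu_f\bar\mu+\Q^+(f+G_t,\bar\mu)-\nu_{\bar\mu}G_t .
\]
By dominated convergence, $\|(1-\varepsilon\nu_f)\bar\mu\|_{\TV}=Y-\varepsilon\int\nu_f\,\dd|\bar\mu|+o(\varepsilon)$ as $\varepsilon\to0^+$. Hence
\[
Y'\le-\int\nu_f\,\dd|\bar\mu|+\|\Q^+(f+G_t,\bar\mu)\|_{\TV}+\|\nu_{\bar\mu}\|_\infty .
\]
Applying $D_{t^{1/\gamma}}$ to all the measures multiplies each term on the right by $t$. This gives \eqref{eq:Y}.

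Now let the law have a density of bounded variation. Then $\Q^+(\delta_x,\delta_y)$ is $|x-y|^\gamma$ times the law of $y+r(x-y)$, where $r$ has a compactly supported density $p$ of bounded variation. Such a density satisfies $\|D_\lambda p-p\|_{\TV}\le C\min(1,|\lambda-1|)$ for all real $\lambda$. Therefore
\[
\|\Q^+(\delta_x-\delta_{\tilde x},\delta_y)\|_{\TV}\le|x-\tilde x|^\gamma+C|x-y|^\gamma\min\Big(1,\frac{|x-\tilde x|}{|x-y|}\Big)\le C'|x-\tilde x|^\gamma .
\]
Integrating against $\Pi_t(\dd x,\dd\tilde x)\,(g+G)(\dd y)$ gives \eqref{eq:BV}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:EB}]
In view of Proposition~\ref{prp:G} and Lemma~\ref{lem:G}, it remains to show that $Y\to0$. By Lemma~\ref{lem:adm}, $\beta=\theta\,\dd e+(1-\theta)\tilde\beta$ for some $\theta\in(0,1)$ and some probability measure $\tilde\beta$. Accordingly $\Q^+=\theta\Q^+_*+(1-\theta)\tilde\Q^+$. Estimate \eqref{eq:BV} applies to $\Q^+_*$, and
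\[
\|\tilde\Q^+(g,\mu)\|_{\TV}\le\int\nu_g\,\dd|\mu| .
\]

For the remaining term, set $\Gamma(x)=\tilde\Q^+(G,\delta_x)$. It is an average of images of the density $|x-y|^\gamma G(y)$ under the invertible maps $y\mapsto r_\pm x+r_\mp y$. By continuity of translations in $L^1$ and dominated convergence, $\Gamma$ is continuous from $\R$ to $L^1$. Also $\|\Gamma(x)\|_{L^1}\le C(1+|x|)$. Since $\int|x-\tilde x|\,\dd\Pi_t\to0$ and the marginals of $\Pi_t$ have bounded second moments,
\[
\|\tilde\Q^+(G,\mu)\|_{\TV}\le\int\|\Gamma(x)-\Gamma(\tilde x)\|_{L^1}\,\dd\Pi_t\longrightarrow0 .
\]
Thus \eqref{eq:Y} gives $tY'\le-\frac74\theta Y+o(1)$, and $Y\to0$ by Gronwall's lemma in the variable $\log t$.
\end{proof}

\section{The rate of relaxation -- Proof of Theorem~\ref{th:rate}}\label{sec:rate}

If $f_0\succeq G_T$ for some $T$, then $G_{t+T}\preceq f(t)\preceq G_t$ and the rate $1/t$ is immediate. Compactly supported data never satisfy this hypothesis. We therefore allow an error of lower order, and absorb it by letting the delay $T$ vary by a bounded amount.

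\subsection{A barrier}
Fix $k\ge2$ and put
\[
\omega(z):=(1+|z|)^{-k},\qquad b(t,z):=t^{-2-1/\gamma}\,\omega(t^{1/\gamma}z).
\]

\begin{lem}\label{lem:barrier}
There is $C_0>0$ such that, for all $t>0$, $s\in[t/2,3t]$ and $h\preceq G_{t/2}$,
\[
\partial_tb-\K_hb+C_0\,t^{-2}\NN[G_s]\ge0\qquad\text{on }\R .
\]
\end{lem}

\begin{proof}
Under the substitution $(z,s,h)\mapsto(t^{1/\gamma}z,\,s/t,\,D_{t^{1/\gamma}}h)$, all three terms scale by the factor $t^{-3-1/\gamma}$. So we may take $t=1$. Then $\partial_tb\ge-(2+\frac{1+k}\gamma)\,\omega$. Since $h\preceq G_{1/2}$, we have $\int(1+|y|)^{k+1}h(\dd y)\le C$, with $C$ independent of $h$.

Let $z\ge1$ be so large that $h((-\infty,z/2])\ge\frac12$ for all such $h$. We split $\K_h\omega(z)$ according to the position of $y$. The region $y>z$ contributes at most $\int_{y>z}y^\gamma h(\dd y)\le C\omega(z)$. On $y<z$ the integrand is nonpositive, and for $y\le z/2$ we have
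\[
\omega(z+\sigma(z-y))\le(1+\sigma/4)^{-k}\omega(z).
\]
Therefore $\K_h\omega(z)\le(C-cz^\gamma)\,\omega(z)$, with
\[
c=2^{-1-\gamma}\int\big[1-(1+\sigma/4)^{-k}\big]\m(\dd\sigma)>0 .
\]
Negative $z$ are treated in the same way. Hence $\partial_tb-\K_hb\ge0$ for $|z|\ge R$, with $R$ independent of $h$.

On $[-R,R]$ we have $\partial_tb-\K_hb\ge-C$. By Lemma~\ref{lem:G}, $\NN[G_s]$ is bounded below there by a positive constant, uniformly in $s\in[\frac12,3]$. It suffices to take $C_0$ large.
\end{proof}

\begin{lem}[\textit{\textbf{Comparison with a variable delay}}]\label{lem:delay}
Let $f$ be a solution, $\varsigma\in\{-1,1\}$, $T_1\in[0,1]$ and $0<\eta\le1/(2C_0)$. Put $T(t)=T_1+\varsigma C_0\eta(1-1/t)$. If the inequality
\begin{equation}\label{eq:delay}
\varsigma\big(U_{G_{1+T(t)/t}}-U_{g(t)}\big)\le\eta\,t^{-2}\omega
\end{equation}
holds at $t=1$, then it holds for all $t\ge1$.
\end{lem}

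\begin{proof}
Let $s=t+T(t)\in[t/2,3t]$ and $v=\varsigma(U_{G_s}-U_{f(t)})$. In the original variables, \eqref{eq:delay} reads $v\le\eta b$. By \eqref{eq:giant}, $h=\frac12(G_s+f(t))\preceq G_{t/2}$. By \eqref{eq:U} and \eqref{eq:diff},
\[
\partial_tv=\K_hv-\varsigma T'(t)\NN[G_s]=\K_hv-\eta C_0t^{-2}\NN[G_s].
\]
Lemma~\ref{lem:barrier} gives $\partial_t(v-\eta b)\le\K_h(v-\eta b)$, and Lemma~\ref{lem:max} concludes.
\end{proof}

\subsection{Upper and lower bounds}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
By \eqref{eq:U} and Lemma~\ref{lem:G}, for $a\in[0,1]$,
\begin{equation}\label{eq:shift}
U_G-U_{G_{1+a}}=\int_1^{1+a}\NN[G_s]\,\dd s,\qquad\sup_{1\le s\le2}\NN[G_s](z)=o(\omega(z))\quad\text{as }|z|\to\infty .
\end{equation}
Write $w(t)=U_G-U_{g(t)}$. Then $0\le w(t)\le V_G=o(\omega)$, and $w(t)\to0$ uniformly.

\textit{$\bullet$ The upper bound in \eqref{eq:rate}.} Let $\eta=1/(2C_0)$ and choose $t_1$ with $w(t_1)\le\eta\omega$. The solution $t\mapsto D_{t_1^{1/\gamma}}f(t_1t)$ has rescaled version $g(t_1t)$. Apply Lemma~\ref{lem:delay} to it with $\varsigma=1$ and $T_1=0$. Since $T\le\frac12$, we get for $t\ge1$
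\[
w(t_1t)\le U_G-U_{G_{1+1/(2t)}}+\eta t^{-2}\omega\le C\omega/t .
\]

\textit{$\bullet$ The lower bound in \eqref{eq:rate}.} The function $v=U_{G_t}-U_{f(t)}$ is nonnegative, so $\partial_tv=\K_hv\ge-\nu_hv$ for $t>0$. By \eqref{eq:blow}, for each $z$ we have $v(t,z)>0$ when $t$ is small. Hence $U_{f(1)}<U_G$ everywhere.

Choose $R$ such that $\sup_{1\le s\le2}\NN[G_s]\le\omega/(2C_0)$ for $|z|\ge R$. Then choose $T_1\in(0,1]$ so small that $U_{f(1)}\le U_{G_{1+T_1}}$ on $[-R,R]$. By \eqref{eq:shift},
\[
U_{f(1)}-U_{G_{1+T_1}}\le\eta\,\omega\quad\text{on }\R,\qquad\eta:=T_1/(2C_0).
\]
Lemma~\ref{lem:delay} applies with $\varsigma=-1$, and now $T\ge T_1/2$. Thus
\[
w(t)\ge\int_1^{1+T_1/(2t)}\NN[G_s]\,\dd s-\eta t^{-2}\omega .
\]
Since $\NN[G]>0$, the right-hand side is at least $c/t$ on $[-1,1]$ for large $t$.

\textit{$\bullet$ Energy and total variation.} By \eqref{eq:V}, $M_2(G)-t^{2/\gamma}M_2(f(t))=2\int w(t)\,\dd z$, so the energy bounds follow from \eqref{eq:rate}. Next, for a fixed large $R$, \eqref{eq:rate} gives
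\[
R\,Y(t)\ge\int(R-|x|)_+\,\mu(t,\dd x)=2w(t,0)-w(t,R)-w(t,-R)\ge c/t .
\]

Finally, let $\beta$ have a density of bounded variation. Taylor's formula gives $\|w'\|_{L^1}\le\frac2a\|w\|_{L^1}+\frac a2\|w''\|_{\TV}$ for every $a>0$. Therefore
\[
W_1(g(t),G)^2=\|w'\|_{L^1}^2\le4\|w\|_{L^1}Y\le CY/t ,
\]
and $\rho\le CY^{1-\gamma/2}t^{-\gamma/2}$ by \eqref{eq:rho}. Lemma~\ref{lem:TV} and Young's inequality give, for large $t$,
\[
tY'\le-\tfrac74Y+C\rho\le-\tfrac32Y+C/t .
\]
So $(t^{3/2}Y)'\le Ct^{-1/2}$, and $Y\le C/t$.
\end{proof}

\section{Hard rods and general restitution laws}\label{sec:rods}

\subsection{The exact solution -- Proof of Theorem~\ref{th:exact}}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
For $\gamma=1$ and $\psi(r)=r(1-r)$ we have $n(A,B)=AB$, so the double integral in \eqref{eq:U} factorises. Since $\nu_f=2U_f+z$,
\begin{equation}\label{eq:factor}
\NN[f](z)=U_f(z)\,\big(U_f(z)+z\big)=\tfrac14\big(\nu_f(z)^2-z^2\big).
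\end{equation}
Hence $\nu(t,z)=\nu_{f(t)}(z)$ solves, for each $z$, the Riccati equation
\[
\partial_t\nu=\tfrac12\,(z^2-\nu^2).
\]
Its solution is the bracket in \eqref{eq:exact}, extended by continuity to $z=0$, and $f(t)=\frac12\partial_z^2\nu$.

If $f_0\ne\delta_0$, then $\nu_0(0)>0$, and $\nu_{g(t)}(z)=t\,\nu(t,z/t)\to z\coth(z/2)$ as $t\to\infty$. So $G=\frac12(z\coth(z/2))''$, which is the stated density. Moreover $V_G(z)=|z|/(\exp|z|-1)$, and \eqref{eq:V} gives $M_2(G)=4\cdot\pi^2/6$.
\end{proof}

\subsection{Consequences for arbitrary laws}
Let $S^*_t$, $G^*$, $\NN^*$ and $\K^*$ refer to the uniform law, with the same exponent $\gamma$. The next statement applies in particular to the models of \cite{ABCL,Uni}.

\begin{cor}\label{cor:trap}
Let $\gamma\in(0,1]$, let $\beta$ be arbitrary, and let $c_1,c_2$ be given by \eqref{eq:c12}. Every solution $f$ with datum $f_0$, and every profile $G$, satisfy
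\[
S^*_{c_2t}f_0\preceq f(t)\preceq S^*_{c_1t}f_0\preceq G^*_{c_1t},\qquad G^*_{c_2}\preceq G\preceq G^*_{c_1}.
\]
\end{cor}

\begin{proof}
We have $c_1\NN^*\le\NN\le c_2\NN^*$. By \eqref{eq:diff} for the uniform law, $w=U_{f(t)}-U_{S^*_{c_1t}f_0}$ satisfies $\partial_tw\le c_1\K^*_hw$. So $w\le0$ by Lemma~\ref{lem:max}. The lower bound is proved in the same way, and the last inequality for $f$ is \eqref{eq:giant}. For a profile, take $f(t)=G_{1+t}$, apply $D_{t^{1/\gamma}}$ and let $t\to\infty$, using Proposition~\ref{prp:G}.
\end{proof}

For a constant restitution coefficient $e$ one finds $c_1=\min(1,2-2e)$ and $c_2=2/(1+e)$. When $\gamma=1$, all these bounds are explicit by Theorem~\ref{th:exact}. For example, sticky hard rods with $f_0\ne\delta_0$ obey Haff's cooling law in the form
\[
\frac{\pi^2}6\le\liminf_{t\to\infty}t^2M_2(f(t)),\qquad\sup_{t>0}t^2M_2(f(t))\le\frac{2\pi^2}3 .
\]

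\subsection{Contraction in $L^2$ -- Proof of Theorem~\ref{th:open}}
Let $\gamma=1$. The measure $\m$ may now change sign, and we replace the maximum principle by a quadratic estimate.

\begin{lem}\label{lem:L2}
If $h\in\PP$ and $w\in C_0(\R)$ decays exponentially, then
\[
\int_\R w\,\K_hw\,\dd z\le-\Lambda\int_\R\nu_h\,w^2\,\dd z .
\]
\end{lem}

\begin{proof}
By \eqref{eq:q}, $q=2\psi/r-\psi'$. The image of $\m|_{(0,\infty)}$ under $\sigma\mapsto r=1/(1+\sigma)$ is the measure $\dd q$ on $(0,1)$. Fix $y$ and a sign, and put $z=y\pm\exp s$ and $u(s)=|z-y|\,w(z)$. On this half-line, $\int|z-y|w^2\,\dd z=\|u\|_{L^2}^2$. The contribution of $y$ and of this half-line to $\int w\,\K_hw\,\dd z$ is
\[
\int_\R u(s)\int_{(0,1)}r\,u(s-\log r)\,\dd q(r)\,\dd s-\|u\|^2_{L^2}=\frac1{2\pi}\int_\R\big(J(\tau)-1\big)|\hat u(\tau)|^2\,\dd\tau,
\]
by Plancherel's theorem, where $J(\tau)=\operatorname{Re}\int_{(0,1)}r^{1+i\tau}\dd q(r)$.

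Now $\dd q=-\psi''+2r^{-2}(r\psi'-\psi)\,\dd r$ and $r\psi'(r)-\psi(r)=\int_{(0,r)}a\,\psi''(\dd a)$ for almost every $r$. Hence
\[
J(\tau)=\operatorname{Re}\int\sum_\pm\Big(r_\pm^{1+i\tau}-2r_\pm\int_{r_\pm}^1r^{-1+i\tau}\,\dd r\Big)\beta(\dd e).
\]
This is the integral in \eqref{eq:Lambda}, so $J\le1-\Lambda$. Summing over the two half-lines and integrating against $h(\dd y)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:open}]
Let $f$ be a solution with $f(0)\ne\delta_0$. From $\NN\le c_2\NN^*$ and \eqref{eq:factor} we get $\partial_t\nu_f\ge-\frac{c_2}2\nu_f^2$. Therefore
\[
\nu_{f(t)}\ge\frac2{c_2(t+t_f)},\qquad t_f:=\frac2{c_2\min\nu_{f(0)}}<\infty .
\]
Let $\tilde f$ be a second such solution, with rescaled version $\tilde g$. Put $t_*=\max(t_f,t_{\tilde f})$ and $w=U_f-U_{\tilde f}$. By Corollary~\ref{cor:trap}, for $t\ge1$ we have $|w|\le V_{G^*_{c_1}}$, which decays exponentially. So we may differentiate under the integral, and Lemma~\ref{lem:L2} gives
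\[
\frac12\frac{\dd}{\dd t}\|w\|^2_{L^2}\le-\frac{2\Lambda}{c_2(t+t_*)}\|w\|^2_{L^2}.
\]
Rescaling multiplies $\|w\|_{L^2}$ by $t^{3/2}$. Consequently
\begin{equation}\label{eq:cauchy}
\|U_{g(t)}-U_{\tilde g(t)}\|_{L^2}\le C(t_*,\beta)\,t^{-\kappa},\qquad t\ge1 .
\end{equation}

Take $\tilde f(t)=D_\lambda f(\lambda t)$ with $\lambda\in[1,2]$. Then $\tilde g(t)=g(\lambda t)$ and $t_*=t_f$. Summing \eqref{eq:cauchy} over dyadic times shows that $V_{g(t)}$ converges in $L^2$ at the rate $t^{-\kappa}$. The measures $g(t)$ lie in the compact set $\{h\in\PP:h\preceq G^*_{c_1}\}$, so they converge in $\PP$ to some $G$. By Corollary~\ref{cor:trap}, $G\succeq G^*_{c_2}$, so $G\ne\delta_0$.

The solutions $s\mapsto D_{1/(1+s)}\,g((1+s)t)$ converge to $G_{1+s}$ as $t\to\infty$, uniformly in $s\ge0$. So $G$ is a profile. By \eqref{eq:cauchy} the limit is the same for all solutions. A profile is the limit of its own self-similar solution, so the profile is unique.

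It remains to check the examples, for which we need $\Lambda>\frac34c_2$. For the uniform law, $q=1$, $J=0$ and $c_2=1$. The integrand in \eqref{eq:Lambda} is bounded in modulus by $1+2\log2<2.4$, and the integrand defining $\psi(r)/(r(1-r))$ takes values in $[0,2]$. So $\|\beta-\dd e\|_{\TV}\le\frac1{13}$ implies
\[
\Lambda\ge\frac{10.6}{13}>\frac34\cdot\frac{14}{13}\ge\frac34c_2 .
\]
For the density $1+\frac\alpha2(1-3e^2)$ we have $\psi=r(1-r)(1+\alpha r(1-r))$ and $q=1+2\alpha(r^2-r^3)$. Thus
\[
J(\tau)=-\alpha\,\frac{12(\tau^2+2)}{(\tau^2+9)(\tau^2+16)},\qquad c_2=1+\frac{\alpha_+}4 .
\]
The fraction lies between $0$ and $12/(21+2\sqrt{98})<\frac3{10}$. If $0\le\alpha\le1$, then $\Lambda=1$ and $\frac34c_2\le\frac{15}{16}$. If $-\frac56\le\alpha<0$, then $\Lambda>\frac34=\frac34c_2$.
\end{proof}

\appendix

\section{Admissible restitution laws}\label{app}

\begin{lem}\label{lem:adm}
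Let $\gamma\in(0,1]$.
\begin{enumerate}
\item A law whose density satisfies $\gamma\sup\beta\le\inf\beta$ is admissible.
\item The law $(1-\theta)\delta_0+\theta\,\dd e$ is admissible if $4\gamma\le\theta\le1$.
\item An admissible law satisfies $\beta\ge\frac\gamma2\psi(\frac12)\,\dd e$. In particular no Dirac law is admissible.
\item For $\gamma=1$, only the uniform law is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
With $\chi=r^{-\gamma}\psi$ we have, as measures on $(0,1)$,
\begin{equation}\label{eq:chi}
r^\gamma\chi''=\psi''-\frac{2\gamma}r\psi'+\frac{\gamma(1+\gamma)}{r^2}\psi .
\end{equation}

(1) Here $-\psi''(r)=2\beta(|2r-1|)$, so $\psi-r\psi'\le r^2\sup\beta$. Since $1+\gamma\le2$, the right-hand side of \eqref{eq:chi} is at most $-2\inf\beta+2\gamma\sup\beta\le0$.

(2) The expression \eqref{eq:chi} is linear in $\beta$. For the uniform law it equals $-(1-\gamma)(2-\gamma+\gamma/r)\le-2(1-\gamma)$. For $\delta_0$, where $\psi=\min(r,1-r)$, it is nonpositive on $(0,\frac12]$ and at most $8\gamma$ on $(\frac12,1)$. Finally, $8\gamma(1-\theta)\le2\theta(1-\gamma)$ when $\theta\ge4\gamma$.

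(3) On $(\frac12,1)$ we have $\psi'\le0$. So \eqref{eq:chi} and the concavity of $\psi$ give $-\psi''\ge\gamma(\psi+|\psi'|)\ge\gamma\psi(\frac12)$. On this interval, $-\psi''$ is the image of $\beta$ under $e\mapsto(1+e)/2$.

(4) For $\gamma=1$ we have $\chi(0+)=1$, $\chi(1)=0$ and $\chi'(1-)=-1$. A concave $\chi$ lies above its chord and below its tangent at $r=1$, and both equal $1-r$. So $\psi(r)=r(1-r)$, which determines $\beta$.
\end{proof}

\end{document}
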